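\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{REMARK}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\kk{\Bbbk}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{On the Cohomology Ring of a Quasitoric Orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S12, 57R18, 55N10}
\keywords{Orbifold, torus action, cohomology ring, face ring, Thom class}

\begin{abstract}
Poddar and Sarkar proved that the rational cohomology ring of a quasitoric
orbifold is the face ring of its base polytope modulo linear forms. In this
article we give a short proof. We write down a line bundle for each facet and
assemble the space one vertex chart at a time. Each chart adds one monomial in
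the Chern classes to a basis of the cohomology. No cell structure, equivariant
cohomology, spectral sequence or duality theorem is needed. We also shorten the
computation of the orbifold fundamental group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The cohomology ring of a nonsingular projective toric variety was described by
Jurkiewicz \cite{Jur} and Danilov \cite{Dan} as a quotient of a face ring by
linear forms. Davis and Januszkiewicz \cite{DJ} showed that this description
depends only on the action of the compact torus, and so extended it to
quasitoric manifolds. Poddar and Sarkar \cite[Theorem 5.3]{PS} established it
for quasitoric orbifolds, with rational coefficients.

In this article we give a direct proof of their theorem. Apart from elementary
singular cohomology, it uses only the Thom class and the first Chern class of a
complex line bundle. It works over any coefficient ring in which the orders of
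the local groups are invertible, so it also proves the integral theorem of
\cite{DJ}. The statements are known (for such coefficients compare Franz
\cite{Fr}); the contribution is the proof.

Earlier proofs mostly follow one of two routes. The route of \cite{DJ} and
\cite{PS} computes the Betti numbers from a cell structure, identifies the
cohomology of the Borel construction with the face ring, and then collapses a
Serre spectral sequence; see also \cite{BP,MP}. For orbifolds, Poddar and Sarkar
first develop a homology theory for finite quotients of cells and a Gysin
sequence for finite quotients of sphere bundles. The second route is that of
Fulton \cite[Section 5.2]{Ful} for projective simplicial toric varieties. There
the closures of cells give a basis of homology, and Poincar\'e duality and
intersection theory convert it into monomials in the divisor classes. An
algebraic lemma shows that the same monomials span the quotient of the face ring.

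Our proof is closest to Fulton's and to its adaptations by Sankaran and Uma
\cite{SU1,SU2}. In particular, \cite{SU2} uses line bundles with sections
vanishing over the facets of a quasitoric manifold, but quotes \cite{DJ} for the
fact that their Chern classes generate the cohomology. We keep the ordering of
the vertices and the algebraic lemma from these works; the monomials also occur
in Kind and Kleinschmidt \cite{KK}. What we replace is the topology. We filter by
open unions of charts, in the manner of Atiyah and Bott \cite{AB}, and compare
each chart with $\CC^n$ by means of the sections themselves. On tori this
comparison is a finite covering, which the coefficients do not detect. So the
monomials form a basis of cohomology from the outset. We need neither homology
classes nor a Thom isomorphism for orbifolds, and the computation does not use
the orbifold atlas.

In section \ref{def} we recall the definition. In section \ref{ofg}, which is
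independent of the later ones, we give a brief proof of the description of the
orbifold fundamental group in \cite[Theorem 3.2]{PS}. In section \ref{groups} we
construct the line bundles and find a basis of the cohomology. In section
\ref{ring} we deduce the ring structure. Statements from \cite{PS} are numbered
as in the arXiv version, and none of them is used in the proofs.

\section{Definition and notation}\label{def}

Let $P\subset\RR^n$ be a simple $n$--dimensional polytope with facets
$F_1,\ldots,F_m$. Choose affine functions $\ell_i$ which are nonnegative on $P$
and satisfy $F_i=P\cap\{\ell_i=0\}$. For $p\in P$ and $S\subset\{1,\ldots,m\}$ put
\[
I(p)=\{i: p\in F_i\},\qquad F_S=\bigcap_{i\in S}F_i,\qquad F_\emptyset=P .
\]
Thus $F_{I(p)}$ is the smallest face containing $p$. A product of elements $a_i$
over $i\in S$ will be written $a_S$, with $a_\emptyset=1$.

A {\it combinatorial model} $(P,N,\{\lambda_i\})$ consists of $P$, a lattice $N$
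of rank $n$ and vectors $\lambda_1,\ldots,\lambda_m\in N$, such that
$\{\lambda_i:i\in I(v)\}$ is linearly independent for each vertex $v$. The
$\lambda_i$ need not be primitive. Let $N_\RR=N\otimes\RR$ and $T=N_\RR/N$. Let
$T_p\subset T$ be the image of the real span of $\{\lambda_i:i\in I(p)\}$. The
underlying space of the {\it quasitoric orbifold} $\mathbf X$ of the model is the
compact Hausdorff space
\[
X=(P\times T)/\!\sim,\qquad (p,t)\sim(p,t')\ \text{ if }\ t^{-1}t'\in T_p .
\]
Denote its points by $[p,t]$ and its projection to $P$ by $\pi$. For each vertex
$v$ define
\[
U_v=\{p\in P: I(p)\subset I(v)\},\qquad X_v=\pi^{-1}(U_v).
\]
The open sets $X_v$ cover $X$. Let $N(v)\subset N$ be the sublattice, of finite
index, with basis $\{\lambda_i:i\in I(v)\}$.

Replacing $N$ by $N(v)$ in the construction of $X_v$ gives a space $W_v$. The
coordinates on $N_\RR/N(v)$ given by the above basis identify $W_v$ with the
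star-shaped open set of all $z\in\CC^{I(v)}$ such that
$(|z_i|^2)_i=(\ell_i(p))_i$ for some $p\in U_v$. The finite group $N/N(v)$ acts
on $W_v$ with quotient $X_v$. These charts define the orbifold structure of
$\mathbf X$.

\section{Orbifold fundamental group}\label{ofg}

Let $\widehat N\subset N$ be generated by all the $\lambda_i$, and let
$\mathbf O$ be the orbifold of the model $(P,\widehat N,\{\lambda_i\})$. It has
the same charts $W_v$ as $\mathbf X$, with the smaller groups $\widehat N/N(v)$.
Hence the quotient map of $\mathbf O$ by the subgroup $N/\widehat N$ of its torus
is an orbifold covering $\mathbf O\to\mathbf X$ with deck group $N/\widehat N$.

We use two general facts about orbifold coverings, see \cite[Section 13.2]{Th}.
Every connected orbifold has a universal cover, which covers all its connected
covers. The pullback of an orbifold covering to a chart is an ordinary covering.
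As in \cite{PS}, the idea is that loops around the facets lift to every cover.
Working over the interior of $P$ makes it unnecessary to examine the singular
set. See \cite{BMN,KMZ} for related computations.

\begin{theorem}\label{tofg}
The universal orbifold cover of $\mathbf X$ is $\mathbf O$, and
$\pi_1^{\rm orb}(\mathbf X)\cong N/\widehat N$.
\end{theorem}

\begin{proof}
It suffices to show that a connected orbifold covering $\mathbf Y\to\mathbf O$
has only one sheet. Over the manifold
$O^\circ={\rm int}\,P\times N_\RR/\widehat N$ it restricts to an ordinary
covering $Y^\circ\to O^\circ$. In charts, $Y^\circ$ is obtained from $Y$ by
deleting complex coordinate hyperplanes, so it is connected. Thus
$\pi_1(O^\circ)=\widehat N$ acts transitively on a fiber.

The pullback of the covering to the contractible chart $W_v$ is trivial. The part
of $W_v$ over $O^\circ$ is ${\rm int}\,P\times N_\RR/N(v)$, whose fundamental
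group is $N(v)$. Therefore $N(v)$ acts trivially on the fiber. The subgroups
$N(v)$ generate $\widehat N$, so the fiber is a point.
\end{proof}

\section{Cohomology groups}\label{groups}

Fix an integer $d>0$ such that $dN\subset N(v)$ for all vertices $v$, for
instance the least common multiple of the orders of the groups $N/N(v)$. From now
on cohomology is singular cohomology with coefficients in a commutative ring
$\kk$ in which $d$ is invertible. One may always take $\kk=\QQ$. For a quasitoric
manifold one may take $d=1$ and $\kk=\ZZ$.

Let $\omega$ be the standard generator of $H^2(\CC,\CC-0)$. Recall that a complex
line bundle $L$ has a Thom class in $H^2(L,L-\text{zero section})$, which in any
local trivialization is the pullback of $\omega$. Its pullback along any section
represents $c_1(L)$, and $c_1$ takes tensor products to sums; see
\cite{MS}.

\subsection{Line bundles}\label{bundles}

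We imitate the description of toric Cartier divisors by local characters
\cite[Section 3.3]{Ful}. An element $u$ of $M={\rm Hom}(N,\ZZ)$ defines a
character $\chi^u:T\to S^1$. It is trivial on $T_p$ if $\<u,\lambda_j\>=0$ for
all $j\in I(p)$.

For a vertex $v$, define $u_{v,1},\ldots,u_{v,m}\in M$ by
\begin{equation}\label{dual}
\<u_{v,i},\lambda_j\>=d\,\delta_{ij}\qquad\text{for all } j\in I(v).
\end{equation}
These functionals are integral because $dN\subset N(v)$. Note that $u_{v,i}=0$ if
$i\notin I(v)$. Evaluating on the $\lambda_j$ with $j\in I(v)$ shows that
\begin{equation}\label{sum}
\sum_{i=1}^m\<u,\lambda_i\>\,u_{v,i}=d\,u\qquad\text{for all } u\in M.
\end{equation}

Define $f_{v,i}:X_v\to\CC$ and $g^i_{vv'}:X_v\cap X_{v'}\to S^1$ by
\[
f_{v,i}[p,t]=\ell_i(p)\,\chi^{u_{v,i}}(t),\qquad
g^i_{vv'}[p,t]=\chi^{u_{v,i}-u_{v',i}}(t).
\]
Both are well defined by \eqref{dual}, hence continuous. For the first, either
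$i\in I(p)$ and $\ell_i(p)=0$, or $i\notin I(p)$ and $u_{v,i}$ vanishes on
$\lambda_j$ for all $j\in I(p)$. For the second, $u_{v,i}$ and $u_{v',i}$ agree
on $\lambda_j$ for all $j\in I(p)\subset I(v)\cap I(v')$.

The $g^i_{vv'}$ form a cocycle and $f_{v,i}=g^i_{vv'}f_{v',i}$. So they define a
complex line bundle $L_i$ on the space $X$, trivialized over each $X_v$, together
with a section $s_i$ which equals $f_{v,i}$ on $X_v$. This section vanishes
exactly over $F_i$. Put
\[
V_S=X-\pi^{-1}(F_S)=\bigcup_{i\in S}V_{\{i\}} .
\]
Let $\tau_i\in H^2(X,V_{\{i\}})$ be the pullback of the Thom class by $s_i$. Its
image in $H^2(X)$ is $x_i=c_1(L_i)$. Since the sets $V_{\{i\}}$ are open, the
relative cup product gives a class
\[
\tau_S\in H^{2|S|}(X,V_S)\quad\text{with image}\quad x_S\in H^{2|S|}(X).
\]

\begin{lemma}\label{relations}
If $F_S=\emptyset$ then $x_S=0$. For every $u\in M$ we have
$\sum_i\<u,\lambda_i\>x_i=0$.
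\end{lemma}

\begin{proof}
If $F_S=\emptyset$ then $\tau_S\in H^*(X,X)=0$. By \eqref{sum}, the transition
functions of $\bigotimes_iL_i^{\otimes\<u,\lambda_i\>}$ are $\chi^{du-du}=1$, so
its first Chern class is zero.
\end{proof}

\subsection{A single chart}

\begin{lemma}\label{local}
Let $v$ be a vertex and $R\subset I(v)$. Then $H^*(X_v,X_v\cap V_R)$ is a free
$\kk$--module of rank one, generated by the restriction of $\tau_R$.
\end{lemma}

\begin{proof}
Consider the map $f=(f_{v,i})_{i\in I(v)}:X_v\to\CC^{I(v)}$. For $S\subset I(v)$
let $C_S$ be the set of points of $\CC^{I(v)}$ with $z_j\ne0$ for all $j\in S$.
We first show that $f:f^{-1}(C_S)\to C_S$ induces an isomorphism in cohomology.

As $P$ is simple, there is a point $q\in P$ with $I(q)=I(v)-S$. Then
$f^{-1}(C_S)$ consists of the points $[p,t]$ with $I(p)\subset I(q)$. Every facet
containing such a $p$ contains the segment from $p$ to $q$. Hence
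$[p,t]\mapsto[(1-a)p+aq,t]$, $0\le a\le1$, is a well defined deformation
retraction of $f^{-1}(C_S)$ onto the torus $\pi^{-1}(q)=T/T_q$. On the other
side, $z\mapsto(z_j/|z_j|)_{j\in S}$ is a homotopy equivalence $C_S\to(S^1)^S$.
Under these equivalences $f$ becomes the homomorphism
\[
(\chi^{u_{v,j}})_{j\in S}:T/T_q\longrightarrow(S^1)^S
\]
between tori of dimension $|S|$. By \eqref{dual}, its image on integral $H_1$
contains $d\,\ZZ^S$. As $d$ is invertible, it induces an isomorphism on $H^1$,
and hence on the exterior algebras $H^*$.

The family $\{C_S\}$ is closed under intersection. By the Mayer--Vietoris
sequence, the five lemma and induction on the number of sets, $f$ therefore
induces an isomorphism over every union of the $C_S$. Apply this to
$C_\emptyset=\CC^{I(v)}$ and to $B=\bigcup_{j\in R}C_{\{j\}}$, whose preimage is
$X_v\cap V_R$. By the five lemma again,
\[
f^*:H^*(\CC^{I(v)},B)\longrightarrow H^*(X_v,X_v\cap V_R)
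\]
is an isomorphism. Now $(\CC^{I(v)},B)=(\CC^R,\CC^R-0)\times\CC^{I(v)-R}$, so the
left side is free on the single class $\prod_{j\in R}z_j^*\omega$. Its image is
$\prod_{j\in R}f_{v,j}^*\,\omega$, which is the restriction of $\tau_R$.
\end{proof}

\subsection{Adding the charts}\label{adding}

Choose a linear function $\phi$ on $\RR^n$ which takes distinct values on the
vertices of $P$, and list them as $v_1,\ldots,v_r$ in increasing order of $\phi$.
For $i\in I(v_k)$, exactly one edge at $v_k$ is not contained in $F_i$. Let $R_k$
be the set of those $i\in I(v_k)$ for which this edge leads to an earlier vertex.
Then
\begin{equation}\label{first}
v_k\text{ is the first vertex of }F_S\iff R_k\subset S\subset I(v_k).
\end{equation}
Indeed, $v_k\in F_S$ means that $S\subset I(v_k)$. In that case $F_S$ lies in the
cone at $v_k$ spanned by its edges at $v_k$, which are those indexed by
$I(v_k)-S$. So $v_k$ minimizes $\phi$ on $F_S$ exactly when none of these indices
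belongs to $R_k$.

\begin{prop}\label{basis}
The monomials $x_{R_1},\ldots,x_{R_r}$ form a $\kk$--basis of $H^*(X)$.
\end{prop}

\begin{proof}
Let $Y_k=X_{v_1}\cup\cdots\cup X_{v_k}$, so that $Y_0=\emptyset$ and $Y_r=X$. We
show by induction that $x_{R_1},\ldots,x_{R_k}$ restrict to a basis of
$H^*(Y_k)$. This is trivial for $k=0$.

A point $[p,t]$ lies in $X_v$ exactly when $v$ is a vertex of $F_{I(p)}$. So it
lies in $Y_k-Y_{k-1}$ exactly when $v_k$ is the first vertex of $F_{I(p)}$. By
\eqref{first} this gives $Y_k-Y_{k-1}=X_{v_k}-V_{R_k}$. Also by \eqref{first}, no
face of $F_{R_k}$ has a vertex earlier than $v_k$. Therefore
\[
X_{v_k}\cap Y_{k-1}=X_{v_k}\cap V_{R_k}\quad\text{and}\quad Y_{k-1}\subset V_{R_k}.
\]
Thus $\tau_{R_k}$ restricts to $H^*(Y_k,Y_{k-1})$, and it freely generates this
module by excision and Lemma \ref{local}.

By induction $H^*(Y_{k-1})$ has a basis of classes defined on all of $X$. Hence
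$H^*(Y_k)\to H^*(Y_{k-1})$ is onto, and the exact sequence of the pair reduces to
\[
0\longrightarrow\kk\,\tau_{R_k}\longrightarrow H^*(Y_k)\longrightarrow
H^*(Y_{k-1})\longrightarrow0 .
\]
Since $\tau_{R_k}$ maps to the restriction of $x_{R_k}$, this completes the
induction.
\end{proof}

In particular, the rational homology of $X$ vanishes in odd degrees, and
$\dim H_{2j}(X;\QQ)$ is the number of vertices joined by edges to exactly $j$
earlier vertices. This recovers the Betti numbers of \cite[Section 4]{PS}.

\section{Cohomology ring}\label{ring}

Give the variables $w_1,\ldots,w_m$ degree two. Let $\mathcal I$ be the ideal of
$\kk[w_1,\ldots,w_m]$ generated by the monomials $w_S$ with $F_S=\emptyset$; the
quotient by $\mathcal I$ is the face ring of $P$. Let $\mathcal J$ be generated
by the linear forms $\sum_i\<u,\lambda_i\>w_i$ with $u\in M$. Put
\[
A=\kk[w_1,\ldots,w_m]/(\mathcal I+\mathcal J).
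\]
The next lemma is the algebraic step of \cite[Section 5.2]{Ful}. We include a
proof.

\begin{lemma}\label{span}
The monomials $w_{R_1},\ldots,w_{R_r}$ span $A$ over $\kk$.
\end{lemma}

\begin{proof}
Let $A_k$ be the span of $w_{R_k},\ldots,w_{R_r}$, and $A_{r+1}=0$. We show by
descending induction that $A_k$ is an ideal. This suffices, since
$1=w_{R_1}\in A_1$. Assume that $A_{k+1}$ is an ideal. It is enough to check that
$w_iw_{R_k}\in A_{k+1}$ for every $i$.

Suppose $i\notin I(v_k)$, and put $S=R_k\cup\{i\}$. If $F_S$ is empty then
$w_S=0$. Otherwise $F_S$ is a face of $F_{R_k}$ which misses $v_k$, so its first
vertex is $v_j$ for some $j>k$. By \eqref{first}, $w_{R_j}$ divides $w_S$, and so
$w_S\in A_{k+1}$.

If $i\in I(v_k)$, then by \eqref{dual} the linear relation for $u=u_{v_k,i}$
reads
\[
d\,w_i=-\sum_{j\notin I(v_k)}\<u,\lambda_j\>\,w_j .
\]
This reduces the claim to the previous case.
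\end{proof}

\begin{theorem}\label{main}
Let $\mathbf X$ be the quasitoric orbifold of any combinatorial model
$(P,N,\{\lambda_i\})$, and let $\kk$ be a commutative ring in which $d$ is
invertible, for example $\kk=\QQ$. Then $w_i\mapsto x_i$ defines an isomorphism
of graded rings
\[
\kk[w_1,\ldots,w_m]/(\mathcal I+\mathcal J)\;\cong\;H^*(X;\kk).
\]
\end{theorem}

\begin{proof}
The homomorphism is well defined by Lemma \ref{relations}. It carries the
spanning family of Lemma \ref{span} to the basis of Proposition \ref{basis}.
Hence it is bijective.
\end{proof}

\begin{remark}
The ideals are homogeneous, so $w_i\mapsto x_i/d$ is an isomorphism as well. This
is the normalization of \cite[Section 6.1]{PS}. To see it, write
$X=\mathcal Z(P)/\Gamma$, where $\mathcal Z(P)\subset\CC^m$ is the moment-angle
manifold and $\Gamma$ is the kernel of the map $(S^1)^m\to T$ defined by the
$\lambda_i$. The generators used there are the rational Chern classes of the
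orbifold line bundles $\nu_i$ given by the coordinate characters of $\Gamma$. By
\eqref{dual}, the function
$\prod_j(z_j/|z_j|)^{d\delta_{ij}-\<u_{v,i},\lambda_j\>}$ is a frame of
$\nu_i^{\otimes d}$ over $X_v$. These frames have transition functions
$g^i_{vv'}$, so $\nu_i^{\otimes d}\cong L_i$.
\end{remark}

\end{document}
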